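\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathscr G}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title[Hochschild cohomology of graded skew-gentle algebras]{Hochschild cohomology of graded skew-gentle algebras: a short proof of the geometric description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bian, Schroll, Solotar, Wang and Wen showed that the generators of the Hochschild cohomology algebra of a graded skew-gentle algebra, and their degrees, are determined by its graded orbifold surface. We give a short, self-contained proof, valid over any field and without any finite-dimensionality assumption. A small dg algebra computing the cohomology splits along conjugacy classes in a free group. The summands are the cochain complex of the quiver, cochain complexes of circles, and complexes of dimension at most four.
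\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gentle algebras form one of the few large classes whose Hochschild cohomology is known together with its products. Its dimensions were found by Ladkani \cite{Lad12}, and its products were studied by Redondo and Rom\'an \cite{RR18}. Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS} determined the full structure and expressed it in terms of a surface. Graded gentle algebras were treated by Opper \cite{Opp26}; see also \cite{BSW25} for the second cohomology group.

The graded case is of geometric interest. Graded gentle algebras describe partially wrapped Fukaya categories of surfaces \cite{HKK17,LP20}, and graded skew-gentle algebras do the same for surfaces with orbifold points of order two \cite{AP24,BSW24,CK24}. The following theorem is due to Bian, Schroll, Solotar, Wang and Wen \cite[Theorem 1.1]{BSSWW}.

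\begin{Thm}[Theorem \ref{thm:geom}]\label{thm:main}
Let $A$ be a graded skew-gentle algebra, and let $S$ be its marked orbifold surface, with line field $\eta$. Then $(\HH^*(A),\smile)$ has a set of homogeneous generators in bijection with the union of
\begin{enumerate}
\item the boundary components of $S$ with exactly one marked point,
\item the green and the red marked points in the interior of $S$,
\item a set of free generators of $\pi_1(S^\circ)$, where $S^\circ$ is obtained from $S$ by smoothing the orbifold points and viewing the interior marked points as holes.
\end{enumerate}
Let $w$ be the winding number of $\eta$ around the boundary component or point. A generator of type $(1)$ has total degree $w+1$. A generator of type $(2)$ has total degree $w$ if $w$ is even or the characteristic is $2$, and $2w$ otherwise. A generator of type $(3)$ has total degree $1$.
\end{Thm}

As far as we know, the proof in \cite{BSSWW} is the only one available for skew-gentle algebras; the later paper \cite{LLM26} takes its computation as input. That proof uses the resolution of \cite{CS15} and comparison maps in both directions. It adapts to the graded setting the analysis of irreducible cocycles in \cite{CSSS}, separately in degrees $0$, $1$ and $\geq2$. It then transports the answer from a gentle degeneration, fills in a table of cup products, and finally matches the generators with the surface.

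Our proof rests on three observations.
\begin{itemize}
\item The special loops generate a separable subalgebra. Working relative to it gives a small dg algebra $C$ whose cohomology is the algebra $\HH^*(A)$. We need no gentle degeneration and no inverse comparison map.
\item The complex $C$ has a basis of pairs $(\gamma,\alpha)$ of parallel paths, and its differential preserves the conjugacy class of the word $\gamma^{-1}\alpha$. This splits $C$, in all degrees at once, into summands whose cohomology is evident and which already correspond to features of $S$.
\item The homology classes of the boundary components and punctures satisfy only one linear relation. This forces the products of generators attached to different components to vanish, and replaces the table.
\end{itemize}
Along the way we recover the basis (Theorem \ref{thm:basis}) and the presentation (Theorem \ref{thm:algebra}) of \cite{BSSWW}. The presentation requires one more exception than is listed there (Remark \ref{rmk:exc}); this does not affect Theorem \ref{thm:main}.

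We use no result of \cite{BSSWW}, \cite{CSSS} or \cite{Opp26}, but the cocycles we arrive at are theirs, and several of our tools are classical. Complexes of parallel paths go back to \cite{Cib90,Bar97}. Their multiplicative structure is the one known for Koszul algebras, see \cite{Neg}. Splitting along conjugacy classes is familiar for group algebras \cite{Bur85} and Galois coverings \cite{HS,CM}. Our construction of $S$ is a variant of the gluing of quadrilaterals in \cite{PPP}.

Section \ref{sec:prelim} sets up the algebra, the surface and the complex $C$. Section \ref{sec:HH} computes the cohomology and its products. Section \ref{sec:geom} identifies the winding numbers and concludes the proof.

\smallskip
\textbf{Conventions:} $\K$ is an arbitrary field. An integer $D$ is \emph{$\K$-even} if $(-1)^D=1$ in $\K$. Quivers are finite and connected, and paths compose from right to left. A path $p$ has length $l(p)$ and degree $|p|$, and $e$ denotes a trivial path. Cycles have positive length. We follow the Koszul sign rule.

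\section{Preliminaries}\label{sec:prelim}

\subsection{Graded skew-gentle algebras}

Let $Q$ be a quiver with $\Z$-graded arrows. Let $\Sp$ be a set of loops of degree $0$, called \emph{special}. As in \cite{BSSWW}, special loops are identified with their vertices, so each vertex carries at most one. The other arrows are \emph{ordinary}. They form a quiver $Q_\Lambda$ with the same vertices, and we write $N$ for their number.

Let $R$ be a set of paths of length two in $Q_\Lambda$, and put $\widetilde R=R\cup\{\eps^2\mid\eps\in\Sp\}$. The triple $(Q,R,\Sp)$ is \emph{skew-gentle} \cite{GP99} if:
\begin{itemize}
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each arrow $a$, at most one path $ba$ of length two lies in $\widetilde R$ and at most one does not, and likewise for the paths $ab$.
\end{itemize}
In particular, $ba\in R$ whenever $a$ and $b$ are ordinary arrows composable at a special vertex. Up to Morita equivalence, which preserves Hochschild cohomology, the graded skew-gentle algebras are the algebras
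\[
A=\K Q/\langle R\cup\{\eps^2-\eps\mid \eps\in\Sp\}\rangle .
\]
We fix such an $A$. It may be infinite dimensional.

The set $\B$ of paths with no subpath in $\widetilde R$ is a basis of $A$. Let $\Gamma_n$ be the set of paths of length $n$ in $Q_\Lambda$ all of whose subpaths of length two lie in $R$, and let $\Gamma=\bigcup_{n\ge0}\Gamma_n$. A cycle $\alpha$ is \emph{cocomplete} if $\alpha^2\in\B$, and a cycle $\gamma$ is \emph{complete} if $\gamma^2\in\Gamma$.

\subsection{The orbifold surface}\label{sec:surface}

For each vertex $i$ take a square whose sides are alternately \emph{incoming} and \emph{outgoing}, and whose corners are alternately green and red. Place the arrows ending at $i$ on distinct incoming sides, and those starting at $i$ on distinct outgoing sides. Some sides may remain unlabelled. The two axioms allow us to do this so that
\begin{equation}\label{eq:corner}
\text{an incoming side $a$ and an outgoing side $b$ meet in a red corner}\iff ba\in\widetilde R .
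\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05,>=stealth]
\draw (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\draw[green!60!black] (-1,0)--(1,0);
\draw[red] (0,-1)--(0,1);
\draw[green!60!black,fill=white,thick] (-1,0) circle(.07) (1,0) circle(.07);
\fill[red] (0,1) circle(.07) (0,-1) circle(.07);
\draw[->] (-.8,-.8)--(-.3,-.3); \node at (-.95,-.95) {$a$};
\draw[->] (-.3,.3)--(-.8,.8); \node at (-.95,.95) {$b$};
\draw[->] (.8,.8)--(.3,.3); \node at (1,.97) {$a'$};
\draw[->] (.3,-.3)--(.8,-.8); \node at (1,-.93) {$b'$};
\end{tikzpicture}
\caption{The square of a vertex with $ba',\,b'a\in\widetilde R$. Green corners are hollow.}
\label{fig}
\end{figure}

For each arrow $c$, glue the two sides labelled $c$, matching the colours. This gives a compact connected surface $S$ with green and red marked points, whose boundary consists of the unlabelled sides. We orient $S$ as in Figure \ref{fig}, so that each arrow crosses its side with the green end on its left.

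The red end of a special loop is an interior point, which we declare to be an \emph{orbifold point} of order two. The other interior marked points are called \emph{punctures}. Colours alternate along the boundary, and a boundary component has \emph{one marked point} if it has one point of each colour.

This is the surface of \cite[\S4.1]{BSSWW} and \cite{LSV22}. The ribbon graph $G$ used there consists of the green diagonals, with the side $\eps$ taking the place of the diagonal at a special vertex. The dual graph $G^*$ consists of the red diagonals.

Let $S^\circ$ be $S$ with the punctures removed and the orbifold points regarded as smooth. The complement of all interior marked points retracts onto $Q$, and restoring the orbifold points caps off the special loops. Hence
\begin{equation}\label{eq:retract}
S^\circ\simeq Q_\Lambda .
\end{equation}

A \emph{sector} is a nonempty finite sequence of corners of one colour, in which the outgoing side of each corner is glued to the incoming side of the next. Its \emph{entry} is the incoming side of its first corner, and its \emph{exit} is the outgoing side of its last corner. It \emph{reads} the path formed by the arrows it crosses.

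By \eqref{eq:corner}, green sectors read exactly the paths in $\B$. Red sectors read exactly the paths in $\Gamma$ and the powers of special loops. A nontrivial path is read by at most one sector of each colour. The corners at a boundary point form a sector with unlabelled entry and exit. Going once around a green or red puncture reads a primitive cocomplete or complete cycle, respectively. Every such cycle arises in this way, up to rotation.

Let $\X$ be the set of all boundary components and punctures. For $X\in\X$, define an element of the free abelian group on the ordinary arrows by
\[
[X]=\sum(\text{ordinary arrows with green end on $X$})-\sum(\text{ordinary arrows with red end on $X$}).
\]
Under \eqref{eq:retract}, this is the homology class of a curve around $X$. Let $n_X$ be the number of terms in the second sum, so that $\sum_X n_X=N$.

\begin{Lem}\label{lem:relation}
If $\sum_{X\in\X}m_X[X]=0$ with $m_X\in\Z$, then all $m_X$ are equal to one integer $t$. In particular $\sum_X m_Xn_X=tN$.
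\end{Lem}

\begin{proof}
View $m$ as a function on the marked points other than the orbifold points. It agrees at the two ends of a boundary side. By hypothesis, it also agrees at the two ends of a side labelled by an ordinary arrow. So it is constant on the corners of each square where it is defined. Adjacent squares share a green point, and $Q$ is connected.
\end{proof}

\subsection{A small dg algebra}\label{sec:model}

We write $\HH^*(A)=\bigoplus_{n,j}\HH^{n,j}(A)$, where $n$ is the \emph{external} degree, $j$ is the internal degree and $n+j$ is the \emph{total} degree.

A \emph{pair} is a couple $(\gamma,\alpha)\in\Gamma\times\B$ of paths with the same source and the same target. Put $\|\gamma\|=|\gamma|-l(\gamma)$. The pair has external degree $l(\gamma)$ and total degree $\deg(\gamma,\alpha)=|\alpha|-\|\gamma\|$. Its \emph{weight} is the sum of the ordinary arrows of $\alpha$ minus the sum of those of $\gamma$, counted with multiplicity.

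The pairs form a basis of an algebra with product
\[
(\gamma,\alpha)(\gamma',\alpha')=
\begin{cases}
(-1)^{\|\gamma\|\deg(\gamma',\alpha')}\,(\gamma\gamma',\alpha\alpha')&\text{if }\gamma\gamma'\in\Gamma,\\
0&\text{otherwise,}
\end{cases}
\]
where $\alpha\alpha'$ is computed in $A$. The element $\theta=\sum_{c\text{ ordinary}}(c,c)$ has degree $1$ and square zero, so
\[
dx=\theta x-(-1)^{\deg x}x\theta
\]
makes this a dg algebra. For $x=(\gamma,\alpha)$, the element $dx$ is a signed sum of the \emph{extensions} $bx=(b\gamma,b\alpha)$ and $xa=(\gamma a,\alpha a)$, over the ordinary arrows $a,b$ for which these are pairs. Weights add under products and are preserved by $d$.

Let $E=\K Q_0$, and let $F\subseteq A$ be spanned by the trivial paths and the special loops. Then $F$ is a product of copies of $\K$, and $A=F\oplus J$, where $J$ is the ideal generated by the ordinary arrows. Identify $(e,\alpha)$ with $\alpha$. Let $C$ be the dg subalgebra with
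\[
C^0=\{z\in A\mid zf=fz\text{ for all }f\in F\},\qquad
C^n=\text{the span of the pairs with }l(\gamma)=n\quad(n\ge1).
\]

\begin{Prop}\label{prop:model}
There is an isomorphism of bigraded algebras $\HH^*(A)\cong H(C)$.
\end{Prop}

\begin{proof}
Since $F$ is separable, the relative bar resolution $A\ot_F(sJ)^{\ot_Fn}\ot_FA$, where $s$ has degree $-1$, is a projective bimodule resolution of $A$. The cochains $\Hom_{F^e}((sJ)^{\ot_Fn},A)$ compute $\HH^*(A)$ with its usual cup product and bracket \cite{GS86}.

Put $P_0=A\ot_FA$ and $P_n=A\ot_E\K\Gamma_n\ot_EA$ for $n\geq1$. These bimodules are projective. Give $P$ the differential formed by the two outer terms of the bar differential. Consecutive arrows of a path in $\Gamma$ have product zero. So $P$ is a complex, and $c_n\cdots c_1\mapsto sc_n\ot\cdots\ot sc_1$ defines a chain map $\iota$ from $P$ to the bar resolution.

We claim that $P\to A\to0$ is exact. It is a complex of projective right $A$-modules, non-negatively graded by the number of ordinary arrows. By the graded Nakayama lemma, it suffices to check exactness after applying $-\ot_AF$. This gives
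\[
\cdots\to A\ot_E\K\Gamma_2\ot_EF\to A\ot_E\K\Gamma_1\ot_EF\to A\to F\to0,
\qquad \alpha\ot c\gamma\ot f\mapsto\pm\,\alpha c\ot\gamma\ot f .
\]
Here $\alpha\in\B$, $c$ is an arrow, and $f$ is a trivial path or a special loop. The basis elements with $\alpha c\in\B$ map to distinct basis elements, up to sign. For any other basis element we have $\alpha=\alpha'b$ with $bc\in R$, so it is, up to sign, the image of $\alpha'\ot bc\gamma\ot f$. Finally, the paths $\alpha cf\in\B$ with $c$ ordinary span $J$. This proves the claim.

Thus $\iota$ is a homotopy equivalence, and it induces a quasi-isomorphism
\[
g\longmapsto\sum_{\gamma=c_n\cdots c_1\in\Gamma_n}\bigl(\gamma,\ g(sc_n\ot\cdots\ot sc_1)\bigr)
\]
from the relative cochains to $C$, equal to the identity in external degree $0$. The Hochschild differential becomes $\pm d$, because its inner terms vanish on $\Gamma$. The map is multiplicative, because $(g\smile g')(y\ot y')=(-1)^{\deg y\deg g'}g(y)g'(y')$ and subpaths of paths in $\Gamma$ lie in $\Gamma$.
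\end{proof}

We need a basis of $C^0$. Call a cycle $p\in\B$ at a special vertex \emph{bare} if it neither begins nor ends with the special loop $\eps$. The closed paths in $\B$ at that vertex are $e$, $\eps$ and $p,\ \eps p,\ p\eps,\ \eps p\eps$ for $p$ bare. The commutator with $\eps$ kills $e$, $\eps$ and $\eps p\eps$. On the span of $p$, $\eps p$ and $p\eps$, its kernel is spanned by
\[
\hat p=\eps p+p\eps-p .
\]
Hence a basis of $C$ is obtained from the set of all pairs by \emph{deleting each bare $p$ and merging $\eps p$ and $p\eps$ into $\hat p$}. Since ordinary arrows compose to zero at a special vertex, we have
\begin{equation}\label{eq:bare}
cp=pc=pq=0,\qquad \hat p\,\hat q=\widehat{p\eps q}
\end{equation}
for every ordinary arrow $c$ and all bare cycles $p,q$ at the same vertex.

\section{Hochschild cohomology of graded skew-gentle algebras}\label{sec:HH}

\subsection{Splitting the complex}

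The \emph{class} of a pair $(\gamma,\alpha)$ is the conjugacy class of $\gamma^{-1}\alpha$ in the free group on the arrows of $Q$. We give $\hat p$ the common class of $\eps p$ and $p\eps$. Extensions preserve the class, and $dp=0$ by \eqref{eq:bare}. So $C$ is the direct sum of the subcomplexes $C_\kappa$ spanned by the basis elements of each class $\kappa$.

Call a pair \emph{reduced} if $\gamma^{-1}\alpha$ is cyclically reduced, that is, if $\gamma$ and $\alpha$ share neither a first arrow nor a last arrow. Removing common end arrows writes every pair as $bxa$ with $x$ reduced. The paths $a$ and $b$ lie in both $\Gamma$ and $\B$, so each is trivial or an ordinary arrow.

Two cyclically reduced words are conjugate only if they are rotations of each other. The reduced pairs in one class are therefore of one of the following forms.
\begin{enumerate}
\item[(I)] The pairs $(e,e)$.
\item[(II)] The pairs $(e,\alpha)$, where $\alpha$ runs over the rotations of the $k$th power of the cycle of a green puncture, for some $k\geq1$. Or the pairs $(\gamma,e)$ obtained in the same way from a red puncture.
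\item[(III)] A single pair, which we call \emph{isolated}. Either $\gamma$ and $\alpha$ are both nontrivial, or one is trivial and the other is a non-cocomplete cycle $\alpha$ or a non-complete cycle $\gamma$.
\end{enumerate}
Indeed, in the first case of (III), no proper rotation of $\gamma^{-1}\alpha$ has the same shape. In the second case, no proper rotation of the cycle lies in $\B$, respectively in $\Gamma$.

A \emph{lens} consists of a red sector and a green sector with the same entry and the same exit.

\begin{Lem}\label{lem:lens}
A pair is isolated if and only if it is read by a lens, and this lens is unique.
\end{Lem}

\begin{proof}
Suppose that $\gamma$ and $\alpha$ are nontrivial, so that they determine their sectors. The two last corners lie in one square and have opposite colours, so they share exactly one side. This side is incoming if the last arrows of $\gamma$ and $\alpha$ agree, and outgoing otherwise. So the exits coincide exactly when the last arrows differ. Likewise, the entries coincide exactly when the first arrows differ.

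Suppose that $\gamma$ is trivial. The entry and the exit of a green sector reading $\alpha$ meet in a corner. The sector belongs to a lens reading $(e,\alpha)$ exactly when this corner is red, and the corner is then the red sector. The corner is green exactly when the first and last corners of the green sector coincide, that is, when $\alpha$ is trivial or cocomplete. The case where $\alpha$ is trivial is symmetric.
\end{proof}

\subsection{Hochschild cohomology spaces}

We compute $H(C_\kappa)$ in the three cases.

\medskip\noindent\textbf{Case (I): the quiver.}
The basis consists of the pairs $(e_i,e_i)$ and $\delta_c=(c,c)$ for $c$ ordinary, and
\[
d(e_i,e_i)=\sum_{c\text{ starts at }i}\delta_c-\sum_{c\text{ ends at }i}\delta_c .
\]
This is the cellular cochain complex of $Q_\Lambda$. Fix a spanning tree $T$ of $Q_\Lambda$. The cohomology has a basis formed by $1$ and the $\delta_c$ with $c\notin T$.

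\medskip\noindent\textbf{Case (II): circles.}
Let $X$ be the puncture. Put $w_X=|\alpha|$ if it is green with primitive cycle $\alpha$, and $w_X=l(\gamma)-|\gamma|$ if it is red with primitive cycle $\gamma$. Let $c_j$, $j\in\Z/r$, be the ordinary arrows of this cycle in the order of traversal. They are distinct, and $r\geq1$. Let $\alpha_j$, or $\gamma_j$, be the rotation of the $k$th power that begins with $c_j$. Define
\begin{align*}
v_j&=(e,\alpha_j),& u_j&=(c_j,c_j\alpha_j)&&\text{if $X$ is green},\\
v_j&=(\gamma_j,e),& u_j&=(c_j\gamma_j,c_j)&&\text{if $X$ is red},
\end{align*}
except that we take $v_j=\hat p$ when $\alpha_j=\eps p$.

A reduced pair of this class can be extended on the left only by the first arrow of its cycle, and on the right only by the last arrow. It cannot be extended on both sides, since the product of these two arrows would lie in both $\Gamma$ and $\B$. A right extension is the left extension of the preceding rotation. So the $v_j$ and $u_j$ form a basis of $C_\kappa$.

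Each $v_j$ has total degree $D=kw_X$. Using \eqref{eq:bare} at the special vertices, we get
\[
dv_j=(-1)^{\|c_j\|D}u_j-\sigma u_{j-1},\qquad
\sigma=\begin{cases}(-1)^D&\text{if $X$ is green},\\ 1&\text{if $X$ is red}.\end{cases}
\]
If $D$ is not $\K$-even, then $D$ and $w_X$ are odd and the characteristic is not $2$. The determinant of $d$ is then $\prod_j(-1)^{\|c_j\|}-\sigma^r=\pm2$, so $C_\kappa$ is acyclic.

If $D$ is $\K$-even, then $dv_j=u_j-u_{j-1}$, which is the cochain complex of a circle. Its cohomology has a basis formed by $x_{X,k}=\sum_jv_j$ and the common class $u_{X,k}$ of the $u_j$.

Products of these cocycles are immediate. For $i\ne j$, the product of $v_i$ and $v_j$ is zero. The product of the elements $v_j$ for the exponents $k$ and $k'$ is the element $v_j$ for $k+k'$, by \eqref{eq:bare} in the special case. Also $\delta_cv_j$ equals $u_j$ if $c=c_j$, and is zero otherwise. Hence, for $\K$-even $kw_X$ and $k'w_X$,
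\begin{equation}\label{eq:circle}
x_{X,k}\,x_{X,k'}=x_{X,k+k'},\qquad
\delta_c\,x_{X,k}=\begin{cases}u_{X,k}&\text{if $c$ lies on the cycle of $X$},\\0&\text{otherwise.}\end{cases}
\end{equation}
Put $k_X=1$ if $w_X$ is $\K$-even and $k_X=2$ otherwise, and let $x_X=x_{X,k_X}$. The $c_j$ form an oriented cycle in $Q_\Lambda$, so we can choose one of them, $c_X$, outside $T$.

\medskip\noindent\textbf{Case (III): lenses.}
Let $x=(\gamma,\alpha)$ be the isolated pair, and consider its lens. The entry or exit is labelled by a special loop exactly when the red sector is the corner at an orbifold point. This means that $x=(e,p)$ with $p$ bare, and then $C_\kappa=0$ by \eqref{eq:bare}.

Otherwise $x\in C$. Let $a$ and $b$ be the ordinary arrows labelling the entry and the exit, if there are such labels. Since $\gamma$ or $\alpha$ is nontrivial, no other arrows extend $x$. Conversely, both sectors can be prolonged across $a$, across $b$, or across both. So $C_\kappa$ has the basis
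\[
x,\quad bx,\quad xa,\quad bxa,
\]
where the terms involving a missing label are omitted. Here $bx\neq xa$. Otherwise $\gamma$ and $\alpha$ would be powers of the loop $a=b$, and $x$ would be of type (II). We have
\[
dx=\pm bx\pm xa,\qquad d(bx)=\pm bxa,\qquad d(xa)=\pm bxa .
\]
Thus $C_\kappa$ is acyclic, unless the entry and the exit are both unlabelled. In that case $C_\kappa=\K x$.

An unlabelled entry and exit are two boundary sides joining the same green point to the same red point. So they form a boundary component with one marked point. Conversely, the corners at the two points of such a component $X$ form a lens with unlabelled entry and exit. We write $x_X=(\gamma,\alpha)$ for the pair it reads, and put $k_X=1$.

\medskip
Combining the three cases with \eqref{eq:circle} and Proposition \ref{prop:model} proves the following.

\begin{Thm}\label{thm:basis}
A basis of $\HH^*(A)$ is given by
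\begin{itemize}
\item the unit and the $\delta_c$, for $c$ an ordinary arrow outside $T$;
\item the $x_X$, for $X$ a boundary component with one marked point;
\item the $x_X^m$ and $\delta_{c_X}x_X^m$, for $X$ a puncture and $m\geq1$.
\end{itemize}
In particular, the set $\G$ of these $\delta_c$ and all the $x_X$ generates $\HH^*(A)$ as an algebra.
\end{Thm}

\subsection{Hochschild cohomology algebra}

We call the following algebras \emph{exceptional}, where $c$ is an ordinary loop:
\begin{itemize}
\item $\K[\eps]/(\eps^2-\eps)$;
\item $\K[c]$ with $|c|$ $\K$-even, and $\K[c]/(c^2)$ with $1-|c|$ $\K$-even;
\item $\K\langle c,\eps\rangle/(c^2,\eps^2-\eps)$ in characteristic $2$.
\end{itemize}
The last three are exactly the cases where $Q_\Lambda$ is a single loop and $k_X=1$ for both elements $X$ of $\X$.

\begin{Thm}\label{thm:algebra}
If $A$ is not exceptional, then $\HH^*(A)$ is the graded commutative algebra generated by $\G$ subject to the relations
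\begin{enumerate}
\item $\delta_c\delta_{c'}=0$;
\item $\delta_cx_X=0$, unless $X$ is a puncture whose cycle contains $c$;
\item $\delta_cx_X=\delta_{c'}x_X$, if $X$ is a puncture whose cycle contains $c$ and $c'$;
\item $x_Xx_Y=0$, unless $X=Y$ is a puncture.
\end{enumerate}
In particular, $\G$ is a minimal generating set.
\end{Thm}

\begin{proof}
Relation (1) holds because no path of length two lies in both $\Gamma$ and $\B$. Relations (2) and (3) follow from \eqref{eq:circle}, and from the fact that the pair of a boundary component has no extension.

For (4) we may assume $N\geq1$, since otherwise $A=\K$ and $\G$ is empty. The generator $x_X$ has weight $k_X[X]$ and external degree $k_Xn_X$. Each basis element in Theorem \ref{thm:basis} has weight $k[Z]$ and external degree $kn_Z+i$. Here $Z\in\X$, the integer $k\geq0$ is a multiple of $k_Z$, and $i\in\{0,1\}$ counts the factors $\delta_c$.

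Suppose that such an element occurs in $x_Xx_Y$. Compare weights and external degrees. Lemma \ref{lem:relation} gives an integer $t$ with
\begin{equation}\label{eq:weights}
k_XX+k_YY-kZ=t\sum_{W\in\X}W\quad\text{in }\Z^{\X},\qquad tN=i .
\end{equation}
If $t=0$, then $X=Y=Z$ and $k\geq2$, so $X$ is a puncture.

If $t\ne0$, then $t=N=i=1$. Some arrow lies outside $T$, so $Q_\Lambda$ is a single loop, $S^\circ$ is an annulus, and $\X$ has two elements. Now \eqref{eq:weights} forces $X\neq Y$. Up to symmetry, either $k_X=k_Y=1$, which is exceptional, or $k_X=2$, $Z=X$ and $k=1$, which is impossible because $k_Z$ divides $k$. This proves (4).

Modulo (1)--(4), every monomial in $\G$ is zero or a basis element of Theorem \ref{thm:basis}, up to sign. So there are no further relations. All relations are quadratic, which gives minimality.
\end{proof}

\begin{Rmk}\label{rmk:exc}
For the first exceptional algebra, the only generator is $\eps$, and it is idempotent. For the other three, $\delta_c$ is the product of the two remaining generators, so $\G$ generates but is not minimal. For $\K[c]$ and $\K[c]/(c^2)$ this is the identity $(e,c)(c,e)=(c,c)$, noted in \cite[\S3.5]{BSSWW}. The last algebra is not among the exceptions listed there. For it, in characteristic $2$,
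\[
\hat c\cdot(c,e)=(c,\eps c)+(c,c\eps)+(c,c)=d\eps+\delta_c .
\]
\end{Rmk}

\begin{Rmk}
Weights also give the Gerstenhaber bracket, which Theorem \ref{thm:main} does not need. The class $\delta_c$ is represented by the derivation multiplying a path by its number of occurrences of $c$. So $[\delta_c,h]$ is $h$ times the coefficient of $c$ in the weight of $h$. The bracket $[x_X,x_Y]$ has the weight of $x_Xx_Y$, and external degree smaller by one. If it is nonzero, then \eqref{eq:weights} holds with $tN=i+1\leq2$. Hence all these brackets vanish when $N\geq3$. We do not compute them for the finitely many quivers with $N\leq2$.
\end{Rmk}

\section{Geometric interpretation}\label{sec:geom}

\subsection{Winding numbers}

The winding numbers of the line field $\eta$ defined by the grading are given by the following rule; see \cite{LP20} and \cite[\S4.2.1]{BSSWW}. The graph $G^*$ cuts $S$ into polygons with one green point each, and it cuts a closed curve into segments. Suppose that a segment crosses the sides $c_1,\dots,c_m$. It contributes $-1+\sum|c_i|$ if the green point of its polygon is on its left, and $1-\sum|c_i|$ if that point is on its right. A loop around a green puncture on its left misses $G^*$, and has winding number $\sum|c_i|$.

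For $X\in\X$, let $\mathsf C_X$ be a simple closed curve around $X$ that has $X$ on its left.

\begin{Lem}\label{lem:winding}
If $X$ is a puncture, then $w(\mathsf C_X)=w_X$. If $X$ is a boundary component with one marked point, then $w(\mathsf C_X)=\deg x_X-1$.
\end{Lem}

\begin{proof}
For a green puncture this is part of the rule. While a curve turns around a red point on its left, it crosses one red diagonal at each corner. Between two successive crossings it passes one side $c$, whose green end is on its right. This segment contributes $1-|c|$. For a red puncture with cycle $\gamma$, the total is $l(\gamma)-|\gamma|$.

For a boundary component with $x_X=(\gamma,\alpha)$, the same segments contribute $l(\gamma)-|\gamma|$. One more segment turns around the green point on its left, and contributes $-1+|\alpha|$.
\end{proof}

\subsection{Geometric interpretation of the generators}

We can now prove Theorem \ref{thm:main} in its precise form.

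\begin{Thm}\label{thm:geom}
The generating set $\G$ of $\HH^*(A)$ is in bijection with the union of the boundary components with one marked point, the punctures, and a set of free generators of $\pi_1(S^\circ)$, as follows.
\begin{enumerate}
\item A boundary component $X$ with one marked point corresponds to the pair
\[
x_X=(\gamma,\alpha)\in\HH^{l(\gamma),|\alpha|-|\gamma|}(A)
\]
read at its red and green points, of total degree $w(\mathsf C_X)+1$. These are exactly the pairs $(e,\alpha)$ with $\alpha$ a cycle that is maximal in $\B$, and the reduced pairs with $\gamma$ nontrivial and maximal in $\Gamma$.
\item A green puncture $X$ with cycle $\alpha$ corresponds to $x_X\in\HH^{0,k_X|\alpha|}(A)$. A red puncture $X$ with cycle $\gamma$ corresponds to $x_X\in\HH^{k_Xl(\gamma),-k_X|\gamma|}(A)$. In both cases the total degree is $k_Xw(\mathsf C_X)$, where $k_X=1$ if $w(\mathsf C_X)$ is even or $\K$ has characteristic $2$, and $k_X=2$ otherwise.
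\item The free generators of $\pi_1(S^\circ)$ determined by $T$ correspond to the classes $\delta_c\in\HH^{1,0}(A)$, for $c$ an ordinary arrow outside $T$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem \ref{thm:basis}, $\G$ generates $\HH^*(A)$. Its elements $x_X$ are indexed by the boundary components with one marked point and the punctures, and Lemma \ref{lem:winding} gives their degrees. The list of pairs in (1) restates the condition, from Case (III), that the entry and the exit of the lens are unlabelled. Finally, $\pi_1(S^\circ)\cong\pi_1(Q_\Lambda)$ by \eqref{eq:retract}, and this group is free on the arrows of $Q_\Lambda$ outside $T$.
\end{proof}

\begin{Rmk}
If $A$ is regarded as a dg algebra, its Hochschild cohomology in total degree $D$ is the product $\prod_{n+j=D}\HH^{n,j}(A)$. By Theorem \ref{thm:basis}, this differs from the direct sum only when some red puncture $X$ has winding number $0$. One then allows power series in $x_X$, and $\G$ generates topologically.
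\end{Rmk}

\end{document}
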